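\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}\newtheorem{thm}{Theorem}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\ls}{\lesssim}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\lr}[1]{\left\langle#1\right\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\chie}{\chi^\varepsilon}
\newcommand{\phe}{\varphi^\varepsilon}
\newcommand{\hh}{\mathfrak{h}}

\title{A short derivation of the 2d Gross--Pitaevskii equation\\ for 3d bosons in a thin layer}
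\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider $N$ bosons in three dimensions, confined to a layer of width $\eps$. They repel each other through a potential with scattering length of order $\eps/N$ and range of order $(\eps/N)^\beta$, where $\beta\in(0,1]$. Boßmann proved that Bose--Einstein condensation persists in time as $(N,\eps)\to(\infty,0)$, and that the condensate solves a two-dimensional cubic Schrödinger equation, which for $\beta=1$ is the Gross--Pitaevskii equation.

\noindent
We give a short, self-contained proof of this theorem. It treats all $\beta$ at once and needs no a priori estimate other than the boundedness of the energy per particle. It also works under weaker hypotheses. For $\beta=1$, the only relation required between the two parameters is $\ln\eps^{-1}=o(N)$.
\end{abstract}

\section{Introduction}

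A Bose gas in a very flat trap behaves like a two-dimensional system, although its particles collide in three dimensions. Such gases have been produced in the laboratory since \cite{gorlitz}. To model them, we write $z=(x,y)\in\R^2\times\R$, where $y$ is the confined direction, and consider the Hamiltonian
\begin{equation}\label{H}
H(t)=\sum_{j=1}^N\big(h_j+V(t,z_j)\big)+\sum_{i<j}w(z_i-z_j)
\end{equation}
on the symmetric subspace $L^2_+(\R^{3N})$ of $L^2(\R^{3N})$. Here
\[
h=-\Delta_x+h^\perp,\qquad h^\perp=-\partial_y^2+\eps^{-2}\big(V^\perp(y/\eps)-E_0\big),
\]
and $E_0$ is the lowest eigenvalue of $-\partial_y^2+V^\perp$, with normalised eigenfunction $\chi$. Subtracting $E_0$ affects only the phase of the wave function. It ensures that $h^\perp\geq0$, with kernel spanned by $\chie(y):=\eps^{-1/2}\chi(y/\eps)$. The potential $V$ is a bounded external field. The interaction $w\geq0$ depends on
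\[
\mu:=\eps/N
\]
and on a scaling parameter $\beta\in(0,1]$. The standard example is $w(z)=\mu^{1-3\beta}v(\mu^{-\beta}z)$ for a fixed $v$. The range $\beta<1$ is called the NLS regime and $\beta=1$ the Gross--Pitaevskii regime.

Let $\psi(t)$ solve
\begin{equation}\label{SE}
\ii\partial_t\psi(t)=H(t)\psi(t),\qquad\psi(0)=\psi_0,
\end{equation}
and let $\gamma(t):=\Tr_{2,\dots,N}|\psi(t)\rangle\langle\psi(t)|$ be its one-particle reduced density matrix. Suppose that $\gamma(0)$ is close to the projection onto $\Phi_0(x)\chie(y)$. The problem is to show that $\gamma(t)$ stays close to the projection onto $\phe(t):=\Phi(t)\chie$, where
\begin{equation}\label{NLS}
\ii\partial_t\Phi=\big(-\Delta_x+V(t,(x,0))+b|\Phi|^2\big)\Phi,\qquad\Phi(0)=\Phi_0.
\end{equation}
In the standard example, $b=\int v\int\chi^4$ if $\beta<1$. If $\beta=1$, then $b=8\pi a\int\chi^4$, with $a$ the scattering length of $v$.

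\medskip
Chen and Holmer \cite{CH} solved this problem for $\beta<2/5$, and Boßmann \cite{B} solved it for all $\beta\in(0,1]$. We know of no other proof for the full range. The argument in \cite{B} builds on Pickl's method \cite{P15} and on its adaptation to cigar-shaped traps \cite{B1d,BT}. It is a Grönwall estimate for the sum of a weighted number of excitations and an energy difference. The estimate is proved first for $\beta<1$ and then extended to $\beta=1$. In each case one has to show that the energy difference controls a suitable part of the kinetic energy of the excitations.

The purpose of this paper is to give a proof that needs neither a Grönwall estimate nor such a coercivity bound. We follow the probabilities $m_k(t)$ that $k$ given particles all occupy $\phe(t)$, and we study
\[
\alpha_K(t)=\sum_{k=1}^K\frac{1-m_k(t)}{k}
\]
with $K$ fixed while $(N,\eps)\to(\infty,0)$. The proof rests on two observations.
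\begin{itemize}
\item Since $m_k$ involves only finitely many particles, the energy bound suffices to replace $Nw$, in the time-integrated equation for $m_k$, by a two-dimensional potential that depends only on $K$. One resolvent of the confined two-body Hamiltonian accounts for both the scattering and the reduction of dimension.
\item After this replacement, the bounds on the terms $\dot m_k/k$ form a telescoping sum. In two dimensions they lose only a factor $\sqrt{\ln K}$, so that $\alpha_K(t)\ls\sqrt{\ln K}$.
\end{itemize}
Since $\alpha_K\geq(1-m_1)\ln K$, the depletion $1-m_1$ must vanish in the limit.

\medskip
Without confinement, the three-dimensional Gross--Pitaevskii equation was derived by Erd\H{o}s, Schlein and Yau \cite{ESY10,ESY09}. They already required only condensation and bounded energy per particle at time zero, but their proof uses higher energy estimates and a uniqueness theorem for an infinite hierarchy. Quantitative proofs were given in \cite{P15,BOS,BS}. A considerably shorter one is due to Brennecke and Kroschinsky \cite{BK} and has been adapted to anyons in \cite{LT}. These works propagate the number of excitations together with their energy. For bosons in the plane, see \cite{KSS,JLP,Re}. Attractive interactions in a thin periodic layer are treated in \cite{Shen}, and the ground state in a disc-shaped trap in \cite{SY}.

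Several of our tools are borrowed. Counting particles with projections goes back to \cite{P11}, and the averaging argument at the end of Section~\ref{sec:soft} is from \cite{KP}. Pickl \cite{P15} introduced the idea of adding to an observable a small correction whose time derivative exchanges the singular interaction for a softer one; see also \cite{B,BK}. Lemma~\ref{lem:log} is a standard inequality in the spirit of Yudovich \cite{Y} and Brezis--Gallouet \cite{BG}, and a version of it is used for the planar Bose gas in \cite{Re}. Finally, $\alpha_K$ is a polynomial substitute for a logarithm of the depletion. Bounding such a logarithm in place of a Grönwall argument is familiar from the work of Crippa and De Lellis \cite{CDL} on rough flows. We have not found the functional $\alpha_K$, or its combination with the two-body resolvent, in the literature.

\medskip
Section~\ref{sec:main} contains the assumptions and the theorem. In Section~\ref{sec:proof} we reduce the theorem to three propositions. They are proved in Section~\ref{sec:props}, after some elementary estimates in Section~\ref{sec:prelim}.

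\medskip\noindent
\textbf{Notation.} All limits are taken along a fixed sequence $(N,\eps)\to(\infty,0)$, with the integer $K\geq2$ held fixed. We write $A\ls B$ if $A\leq CB$ for all sufficiently late members of the sequence. How late may depend on $K$, but $C$ is independent of $N$, $\eps$, $K$, $k\leq K$ and $t\in[0,T]$. The symbol $O(\cdot)$ is used in the same sense, and $o(1)$ is uniform in $k\leq K$ and $t\in[0,T]$. Norms without a subscript are $L^2$-norms or operator norms, and scalar products are antilinear in the first entry. We abbreviate $w_{ij}:=w(z_i-z_j)$.

\section{Main result}\label{sec:main}

\begin{definition}\label{def:seq}
A sequence $(N,\eps)\to(\infty,0)$ is \emph{moderately confining} if
\[
\frac{\mu^\beta}{\eps}\to0\qquad\text{and}\qquad\frac{\ln\eps^{-1}}{N}\to0 .
\]
\end{definition}

For $\beta=1$ the first condition always holds. For $\beta<1$ it implies the second. The many-body and effective energies per particle are
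\[
E(t):=\tfrac1N\lr{\psi(t),H(t)\psi(t)},\qquad
\mathcal E(t):=\lr{\Phi(t),\big(-\Delta_x+V(t,(x,0))+\tfrac b2|\Phi(t)|^2\big)\Phi(t)}.
\]
We fix $T\geq0$ and make the following assumptions.

\begin{itemize}
\item[A1] \emph{Interaction.} The potential $w$ is non-negative and radial.
\begin{itemize}
\item If $\beta\in(0,1)$, then $\norm{w}_\infty\ls\mu^{1-3\beta}$, the support of $w$ has diameter $\ls\mu^\beta$, and the limit $b:=\lim\mu^{-1}\int w\int\chi^4$ exists.
\item If $\beta=1$, then $w=\mu^{-2}v(\cdot/\mu)$ for a fixed bounded, compactly supported $v$ with scattering length $a$, and $b:=8\pi a\int\chi^4$.
\end{itemize}
\item[A2] \emph{Confinement.} $V^\perp$ is bounded below. The self-adjoint operator $-\partial_y^2+V^\perp$, understood as a form sum, has a simple lowest eigenvalue $E_0$ below its essential spectrum. The real normalised eigenfunction $\chi$ is $C^2$, and $\chi,\chi',\chi''$ are bounded.
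\item[A3] \emph{External field.} $V$ is real, and $V(\cdot,z)$ is $C^1$ for each $z$. For each $t$, the functions $V(t,\cdot)$ and $\dot V(t,\cdot)$ are bounded and continuous, and $\int_0^T\norm{\dot V(t)}_\infty\dd t<\infty$.
\item[A4] \emph{Initial data.} The sequence $(N,\eps)$ is moderately confining. The vectors $\psi_0\in\mathcal D(H(0))\cap L^2_+(\R^{3N})$ and $\Phi_0\in H^2(\R^2)$ are normalised, and
\[
\Tr\big|\gamma(0)-|\Phi_0\chie\rangle\langle\Phi_0\chie|\big|\to0,\qquad E(0)\ls1 .
\]
\end{itemize}

\begin{thm}\label{thm}
Let $\beta\in(0,1]$ and assume \emph{A1--A4}. Let $\psi$ solve \eqref{SE} and let $\Phi\in C([0,T];H^2(\R^2))$ solve \eqref{NLS}. Then
\begin{equation}\label{thm1}
\sup_{t\in[0,T]}\Tr\big|\gamma(t)-|\Phi(t)\chie\rangle\langle\Phi(t)\chie|\big|\to0 .
\end{equation}
If moreover $E(0)\to\mathcal E(0)$, then
\begin{equation}\label{thm2}
\sup_{t\in[0,T]}|E(t)-\mathcal E(t)|\to0 .
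\end{equation}
\end{thm}

\begin{remark}
Theorem~\ref{thm} contains \cite[Theorem 1]{B}.
\begin{enumerate}[label=(\alph*)]
\item In \cite{B} it is assumed that $N\eps^{\Gamma-1}\to\infty$, with $\Gamma=1/\beta$ if $\beta<1$ and some $\Gamma>1$ if $\beta=1$. This implies both conditions of Definition~\ref{def:seq}. The further admissibility condition $N\eps^{\Theta-1}\to0$ imposed there turns out to be unnecessary, as was anticipated in \cite{B}.
\item In \cite{B}, $T$ is smaller than the maximal time of existence of $\Phi$ in $H^4$, and $E(0)\to\mathcal E(0)$ is assumed for both conclusions. That paper also asks for a rate of convergence in the definition of $b$ and for spatial derivatives of $V$, which we do not use. The integrability of $\norm{\dot V(t)}_\infty$ is implicit in \cite{B}, where this integral is part of the function $\mathfrak e_\beta$ that enters the estimates.
\end{enumerate}
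\end{remark}

\begin{remark}
\begin{enumerate}[label=(\alph*)]
\item We do not expect that the condition $\ln\eps^{-1}=o(N)$ can be dropped. Once $\ln\eps^{-1}$ is comparable to $N$, the coupling constant of the ground state problem acquires a logarithmic correction \cite{SY}.
\item Our error decays only logarithmically in $K$. The proof therefore does not reproduce the power-law rate that is noted in \cite{B} as a by-product of the proof given there.
\end{enumerate}
\end{remark}

\section{Proof of the main result}\label{sec:proof}

We use the standard facts about the two evolutions. The operator $H(t)$ is a bounded perturbation of $\sum_jh_j$ and is absolutely continuous in $t$. Hence $\psi$ is $C^1$ in $L^2$ and takes values in $\mathcal D(\sum_jh_j)$, as one sees by differentiating Duhamel's formula. The function $\Phi$ is normalised and $C^1$ in $L^2$, and $\norm{\Phi}_{H^2}+\norm{\Phi}_\infty+\norm{\dot\Phi}\ls1$. The energies satisfy
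\begin{equation}\label{energies}
E(t)-E(0)=\int_0^t\Tr\big(\dot V(s)\gamma(s)\big)\dd s,\qquad
\mathcal E(t)-\mathcal E(0)=\int_0^t\big\langle\Phi(s),\dot V(s,(x,0))\Phi(s)\big\rangle\dd s .
\end{equation}
From now on we mostly omit the time argument.

\begin{definition}
Let $p:=|\phe\rangle\langle\phe|$ and $q:=1-p$, and let $p_j$, $q_j$ be these projections acting on particle $j$. For $1\leq k\leq K\leq N-2$, set
\[
m_k:=\norm{p_1\cdots p_k\psi}^2,\qquad\alpha_K:=\sum_{k=1}^K\frac{1-m_k}{k}.
\]
\end{definition}

\begin{lem}\label{lem:equiv}
We have $\;\frac14(\ln K)\big(\Tr|\gamma-p|\big)^2\leq\alpha_K\leq K\Tr|\gamma-p|$.
\end{lem}

\begin{proof}
From $q_1\leq1-p_1\cdots p_k\leq q_1+\dots+q_k$ we get $(1-m_1)\ln K\leq\alpha_K\leq K(1-m_1)$. Further, $1-m_1=\Tr p(p-\gamma)\leq\Tr|\gamma-p|$. Finally, $\Tr|\gamma-p|\leq2\sqrt{1-m_1}$. Indeed, this is an equality if $\gamma$ has rank one, and it extends to all $\gamma$ by the triangle inequality and the concavity of the square root.
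\end{proof}

\subsection{The growth of $\alpha_K$}

In the formulas below, particles $1$ and $2$ interact, while $k-1$ further particles are projected onto the condensate. Accordingly, we put
\[
\psi_k:=p_3\cdots p_{k+1}\psi,\qquad\psi_1:=\psi .
\]
The first step is to differentiate $\alpha_K$.

\begin{prop}\label{prop:der}
For $t\in[0,T]$,
\[
\alpha_K(t)-\alpha_K(0)=2\sum_{k=1}^K\int_0^t\Im\lr{\psi,\big(Nw_{12}-b|\Phi(x_1)|^2\big)p_1\psi_k}\dd s+o(1).
\]
\end{prop}

The second step is to replace $Nw$ by a potential that does not depend on $N$ or $\eps$.

\begin{definition}
Let $\kappa:=K^4$. Let $U$ be the Yukawa potential on $\R^2$ with Fourier transform
\[
\widehat U(\xi)=\int e^{-\ii\xi\cdot x}U(x)\dd x=\frac{b\kappa^2}{2|\xi|^2+\kappa^2},
\]
and write $U_{ij}:=U(x_i-x_j)$. The function $U$ is radial and non-negative, with $\norm{U}_1=b$ and $\norm{U}\ls\kappa$.
\end{definition}

\begin{prop}\label{prop:repl}
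For $1\leq k\leq K$ and $t\in[0,T]$,
\[
\left|\int_0^t\lr{\psi,(Nw_{12}-U_{12})p_1\psi_k}\dd s\right|\ls\frac{\sqrt{\ln K}}{K}.
\]
\end{prop}

What remains is an estimate of mean-field type, which holds at each fixed time.

\begin{prop}\label{prop:soft}
For $t\in[0,T]$,
\[
\sum_{k=1}^K\left|\Im\lr{\psi,\big(U_{12}-b|\Phi(x_1)|^2\big)p_1\psi_k}\right|\ls\sqrt{\ln K}.
\]
\end{prop}

\subsection{Proof of Theorem~\ref{thm}}

By A4 and Lemma~\ref{lem:equiv}, $\alpha_K(0)\to0$ for every fixed $K$. The three propositions then give $\alpha_K(t)\ls\sqrt{\ln K}$ on $[0,T]$. Using Lemma~\ref{lem:equiv} again, we obtain
\[
\limsup_{(N,\eps)\to(\infty,0)}\ \sup_{t\in[0,T]}\big(\Tr|\gamma(t)-p(t)|\big)^2\leq\frac{C}{\sqrt{\ln K}}
\]
with $C$ independent of $K$. Letting $K\to\infty$ proves \eqref{thm1}. By \eqref{energies},
\[
|E(t)-\mathcal E(t)|\leq|E(0)-\mathcal E(0)|+\int_0^T\Big(\norm{\dot V}_\infty\Tr|\gamma-p|+\big\|\big(\dot V(s,z)-\dot V(s,(x,0))\big)\phe\big\|\Big)\dd s .
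\]
The integral tends to zero by \eqref{thm1} and Lemma~\ref{lem:apriori}(d) below. This proves \eqref{thm2}.\qed

\section{Preliminaries}\label{sec:prelim}

Assumption A1 implies $\norm{w}_1\ls\mu$, and $w$ is supported in a ball of radius $\ls\mu^\beta$ about the origin. Assumption A2 and scaling give, for some $c,C>0$,
\begin{equation}\label{perp}
h^\perp\geq c\,\eps^{-2}\big(1-|\chie\rangle\langle\chie|\big),\qquad-\partial_y^2\leq h^\perp+C\eps^{-2},
\end{equation}
as well as $\norm{\partial_y\chie}\ls\eps^{-1}$ and $\norm{\partial_y^n\chie}_\infty\ls\eps^{-1/2-n}$ for $n=0,1,2$.

\begin{lem}\label{lem:log}
Let $\lambda\geq2$, and let $Y\geq0$ be a function on $\R^2$ with $\norm{Y}_1\ls1$ and $\norm{Y}\ls\lambda$. Then
\[
\int Y|u|^2\ls(\ln\lambda)\norm{u}_{H^1(\R^2)}^2 .
\]
\end{lem}

\begin{proof}
Split $u=u_<+u_>$ at frequency $|\xi|=\lambda$. By the Cauchy--Schwarz inequality in Fourier space, $\norm{u_<}_\infty^2\ls(\ln\lambda)\norm{u}^2_{H^1}$. By the Gagliardo--Nirenberg inequality, $\norm{u_>}_4^2\ls\norm{u_>}\norm{\nabla u_>}\leq\lambda^{-1}\norm{\nabla u}^2$. Now use $\int Y|u|^2\leq2\norm{Y}_1\norm{u_<}_\infty^2+2\norm{Y}\norm{u_>}_4^2$.
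\end{proof}

We call a function on $\R^2$ \emph{band-limited} if its Fourier transform vanishes for $|\xi|>K$. Such a function satisfies Bernstein's inequality
\begin{equation}\label{bern}
\norm{u}_\infty\ls K\norm{u}.
\end{equation}
Let $\Pi$ be the orthogonal projection in $L^2(\R^3)$ onto the functions $u(x)\chie(y)$ with $u$ band-limited. Note that $\norm{h\Pi}\leq K^2$.

\begin{lem}\label{lem:apriori}
For $t\in[0,T]$ and $i\neq j$:
\begin{enumerate}[label=\emph{(\alph*)}]
\item $\norm{h_j^{1/2}\psi}\ls1$, \quad $\norm{w_{ij}^{1/2}\psi}\ls N^{-1/2}$, \quad $\norm{(1-\Pi_j)\psi}\ls K^{-1}$.
\item $\norm{w_{ij}^{1/2}p_i}\ls N^{-1/2}$, \quad $\norm{p_iw_{ij}\psi}\ls N^{-1}$, \quad $\norm{\Pi_iw_{ij}\psi}\ls KN^{-1}$.
\item $\norm{U_{ij}^{1/2}p_i}\ls1$, \quad $\norm{U_{ij}p_i}\ls\kappa$, \quad and $\norm{U_{12}^{1/2}\zeta}^2\ls(\ln K)\big(\norm{\zeta}^2+\norm{\nabla_{x_2}\zeta}^2\big)$ for all $\zeta$.
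\item $\int_0^T\norm{(F(s,z)-F(s,(x,0)))\phe(s)}\dd s\to0$ for $F=V$ and for $F=\dot V$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{energies}, A3 and A4,
\[
\norm{h_j^{1/2}\psi}^2+\tfrac{N-1}2\norm{w_{ij}^{1/2}\psi}^2\leq E(t)+\norm{V(t)}_\infty\ls1 .
\]
By \eqref{perp}, $1-\Pi\leq K^{-2}h$ for small $\eps$.

(b) A normalised $u$ in the range of $p$ has $\norm{u}_\infty^2\ls\eps^{-1}$. In the range of $\Pi$ the bound is $K^2\eps^{-1}$, by \eqref{bern}. Since $\norm{w}_1\ls\eps/N$, integrating over $z_i$ at fixed $z_j$ gives $\norm{w_{ij}^{1/2}p_i}\ls N^{-1/2}$ and $\norm{w_{ij}^{1/2}\Pi_i}\ls KN^{-1/2}$. Combine these with (a).

(c) The first two norms are at most $\norm{\Phi}_\infty\norm{U}_1^{1/2}$ and $\norm{\Phi}_\infty\norm{U}$. The third bound is Lemma~\ref{lem:log} in the variable $x_2$, with $\lambda=\kappa$.

(d) The integrand equals $\norm{(F(s,(x,\eps y))-F(s,(x,0)))\Phi(s,x)\chi(y)}$. It is bounded by $2\norm{F(s)}_\infty$, and it tends to zero for each $s$ because $F(s,\cdot)$ is bounded and continuous. Apply dominated convergence.
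\end{proof}

\section{Proofs of the propositions}\label{sec:props}

\subsection{Proof of Proposition~\ref{prop:der}}

Let $P:=p_1\cdots p_k$. Since $h^\perp\chie=0$, equation \eqref{NLS} gives $\dot p=-\ii[h+V(t,(x,0))+b|\Phi|^2,p]$. The terms of $H$ that involve none of the first $k$ particles commute with $P$. Therefore $\dot m_k=-2\Im\lr{\psi,AP\psi}$, where
\[
A=\sum_{i\leq k}\Big(V(t,z_i)-V(t,(x_i,0))-b|\Phi(x_i)|^2\Big)+\sum_{i\leq k<j}w_{ij}+\sum_{i<j\leq k}w_{ij}.
\]
By Lemma~\ref{lem:apriori}(d), the terms with $V$ contribute $o(1)$ after integration in time. By Lemma~\ref{lem:apriori}(b), $|\lr{\psi,w_{ij}P\psi}|\ls N^{-1}$ for $i\leq k$. Hence the last sum contributes $O(k^2/N)$. By the symmetry of $\psi$, the middle sum contributes
\[
k(N-k)\lr{\psi,w_{12}p_1\psi_k}=k\lr{\psi,Nw_{12}p_1\psi_k}+O(k^2/N),
\]
and the terms with $\Phi$ contribute $-k\lr{\psi,b|\Phi(x_1)|^2p_1\psi_k}$. It remains to divide by $k$, sum over $k$ and integrate.\qed

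\subsection{Microscopic structure}

We describe a pair of particles by the variables $(x,y_1,y_2)\in\R^4$, where $x=x_1-x_2$. A function of $z\in\R^3$, such as $w$, is evaluated at $z=(x,y_1-y_2)$. On $L^2(\R^4)$, let
\[
\hh:=-2\Delta_x+h^\perp_1+h^\perp_2,\qquad\Omega(y_1,y_2):=\chie(y_1)\chie(y_2).
\]
We have $w\Omega\in L^2(\R^4)$, so we can define
\begin{equation}\label{G}
G:=(\hh+w+\kappa^2)^{-1}(w\Omega),\qquad\text{that is,}\qquad(\hh+w)G=w\Omega-\kappa^2G .
\end{equation}
The next lemma is the only place where the value of $b$ and Definition~\ref{def:seq} are used.

\begin{lem}\label{lem:G}
For fixed $K$:
\begin{enumerate}[label=\emph{(\alph*)}]
\item $\norm{N\kappa^2G-U\Omega}\to0$. In particular, $N\norm{G}\ls\kappa^{-1}$.
\item $\displaystyle\sup_{y_1}\int|NG|^2\dd x\dd y_2\ls\eps^{-1}\kappa^{-2}$, and likewise with $y_1$ and $y_2$ exchanged.
\end{enumerate}
\end{lem}

\begin{proof}
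We recall the basic properties of the zero-energy scattering solution \cite[Appendix C]{LSSY}. For bounded, radial, compactly supported $w\geq0$, the solution of $-2\Delta f+wf=0$ on $\R^3$ with $f\to1$ at infinity is radial and satisfies
\[
0\leq f\leq1,\qquad1-f=\frac1{8\pi|\cdot|}*(wf),\qquad\int wf=8\pi a_w ,
\]
where $a_w$ is the scattering length of $w$. As $\int wf\leq\norm{w}_1\ls\mu$, Newton's theorem gives $1-f\ls\mu/|z|$ and $|\nabla f|\ls\mu/|z|^2$. If $\beta=1$, then $a_w=\mu a$ by scaling. If $\beta<1$, then $\norm{1-f}_\infty\ls\norm{w}_\infty\mu^{2\beta}\ls\mu^{1-\beta}\to0$. In both cases,
\begin{equation}\label{b}
\mu^{-1}\int wf\int\chi^4\to b .
\end{equation}

\smallskip\noindent
\emph{Step 1: comparison with the scattering solution.}
Fix a smooth $\theta:\R^3\to[0,1]$ that equals $1$ for $|z|\leq\frac12$ and $0$ for $|z|\geq1$. Set
\[
g:=(1-f)\,\theta(\cdot/\eps),\qquad D:=G-g\Omega .
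\]
Since $\mu^\beta/\eps\to0$, we may assume that $w$ is supported in $|z|<\eps/2$. Then $w(1-g)+2\Delta g$ vanishes for $|z|<\eps/2$ and is $O(\mu\eps^{-3})$ for $\eps/2\leq|z|\leq\eps$. Moreover, $g\ls\mu/|z|$ and $|\nabla g|\ls\mu/|z|^2$. In particular,
\begin{equation}\label{g}
\norm{g}^2_{L^2(\R^3)}\ls\mu^2\eps,\qquad N\norm{g\Omega}\ls\eps .
\end{equation}
The function $g$ is Lipschitz and belongs to $H^2$. The product rule and $h^\perp\chie=0$ show that $g\Omega\in\mathcal D(\hh)$ and that $(\hh+w+\kappa^2)D=W$, where
\[
W=\big(w(1-g)+2\Delta g-\kappa^2g\big)\Omega+2(\partial_yg)\big((\chie)'(y_1)\chie(y_2)-\chie(y_1)(\chie)'(y_2)\big).
\]
Let $\nu:=|\chie|+\eps|(\chie)'|$, so that $\norm{\nu}\ls1$. By the mean value theorem, the last bracket is $O(\eps^{-5/2}|y_1-y_2|\,\nu(y_2))$. As soon as $\kappa\eps\leq1$, we therefore have
\[
|W|\ls\frac{\mu}{\eps^{5/2}|z|}\,\mathbf 1_{|z|\leq\eps}\,\nu(y_2),\qquad\text{and hence}\qquad\norm{W}\ls\frac\mu{\eps^2}=\frac1{N\eps}.
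\]
Put $Q:=\lr{D,(\hh+w+\kappa^2)D}$. Lemma~\ref{lem:log}, applied in $x$ with $Y=\eps^{-2}\mathbf 1_{|x|\leq\eps}$ and $\lambda=\eps^{-1}$, gives
\[
Q=\lr{D,W}\ls N^{-1}\norm{\eps^{-1}\mathbf 1_{|x|\leq\eps}D}\ls N^{-1}\sqrt{\ln\eps^{-1}}\,\sqrt Q .
\]
We conclude that
\begin{equation}\label{Q}
N^2Q\ls\ln\eps^{-1}.
\end{equation}

\smallskip\noindent
\emph{Step 2: proof of (a).}
Let $\overline G(x):=\int\Omega G\dd y_1\dd y_2$. The gap estimate in \eqref{perp}, together with \eqref{g} and \eqref{Q}, yields
\[
N\norm{G-\overline G\Omega}\ls N\norm{g\Omega}+N\eps\sqrt Q\to0 .
\]
Next, multiply \eqref{G} by $\Omega$ and integrate over $y_1,y_2$. Since $1-g=f$ on the support of $w$, we find
\[
(-2\Delta_x+\kappa^2)N\overline G=\sigma,\qquad\sigma(x):=N\int\big(wf\Omega^2-w\Omega D\big)\dd y_1\dd y_2 .
\]
We have $\norm{w^{1/2}\Omega}^2\leq\norm{w}_1\norm{\chie}_\infty^2\ls N^{-1}$. So the $L^1$-norm of the second part of $\sigma$ is at most
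\[
N\norm{w^{1/2}\Omega}\norm{w^{1/2}D}\ls\sqrt{NQ}\ls\sqrt{N^{-1}\ln\eps^{-1}}\to0 .
\]
The first part of $\sigma$ is non-negative, and its integral equals
\[
\mu^{-1}\int(wf)(x,y)\,\rho(y/\eps)\dd x\dd y,\qquad\rho(s):=\int\chi(y+s)^2\chi(y)^2\dd y .
\]
This tends to $b$ by \eqref{b}, because $\rho$ is continuous and $y/\eps\to0$ uniformly on the support of $w$. The support of $\sigma$ shrinks to the origin. It follows that $\widehat\sigma$ is uniformly bounded and converges pointwise to $b$. By dominated convergence,
\[
\frac{\kappa^2\,\widehat\sigma(\xi)}{2|\xi|^2+\kappa^2}\to\widehat U(\xi)\qquad\text{in }L^2(\R^2).
\]
Thus $N\kappa^2\overline G\to U$ in $L^2(\R^2)$, which proves (a).

\smallskip\noindent
\emph{Step 3: proof of (b).}
By \eqref{g}, the contribution of $g\Omega$ is $\ls N^2\eps^{-2}\mu^2\eps=\eps$. For $D$, the one-dimensional Sobolev inequality and \eqref{perp} give
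\[
\sup_{y_1}\int|D|^2\dd x\dd y_2\leq\eps^{-1}\norm{D}^2+\eps\norm{\partial_{y_1}D}^2\ls\eps^{-1}\big(\norm{D}^2+\eps^2Q\big).
\]
Here $N\norm{D}\ls\kappa^{-1}$ by (a) and \eqref{g}, and $N^2\eps^2Q\to0$ by \eqref{Q}. The same argument applies to $y_2$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:repl}}

We construct a small observable whose time derivative is, up to small errors, $\ii$ times the integrand.

Define an operator $J=J(t)$, with values in the functions of $(x_1,x_2,z_3,\dots,z_N)$, by
\[
\Omega(y_1,y_2)\,J\zeta=p_1\Pi_2\,p_3\cdots p_{k+1}\,\zeta .
\]
Then $\norm{J}\leq1$ and $\norm{\dot J}\ls K$. Put $\eta:=J\psi$, so that $\Omega\eta=\Pi_2p_1\psi_k$. We have
\[
\eta=\Phi(x_1)\,\tilde\eta(x_2,z_3,\dots,z_N),
\]
where $\norm{\tilde\eta}\leq1$ and $\tilde\eta$ is band-limited in $x_2$.

We regard $F\in L^2(\R^4)$ as the function $F(x_1-x_2,y_1,y_2)$. If $\zeta(x_1,x_2,z_3,\dots,z_N)$ is band-limited in $x_2$, then
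\begin{equation}\label{mult}
\norm{F\zeta}\ls K\norm{F}\norm{\zeta}.
\end{equation}
To see this, bound $|\zeta|$ by its supremum over $x_2$, integrate $|F|^2$ over $x_2,y_1,y_2$, and use \eqref{bern}.

The observable is
\[
B\zeta:=NG\,J\zeta .
\]
By \eqref{mult} and Lemma~\ref{lem:G}(a), $\norm{B}\ls K/\kappa$ and $\norm{\dot B}\ls K^2/\kappa$. Since $B$ acts only on the first $k+1$ particles, it commutes with the terms of $H$ that involve none of them. Hence
\begin{equation}\label{dB}
\frac{\dd}{\dd t}\lr{\psi,B\psi}=\ii\lr{H'\psi,NG\eta}-\ii\lr{\psi,NG\,JH'\psi}+\langle\psi,\dot B\psi\rangle,
\end{equation}
where
\[
H':=\sum_{i\leq k+1}\Big(h_i+V(t,z_i)+\sum_{j>i}w_{ij}\Big).
\]
We show that only $h_1+h_2+w_{12}$ in the first term matters, and that everything else is $O(K^3/\kappa)$.

\medskip\noindent
\emph{The second term of \eqref{dB}.}
Each particle $i\leq k+1$ carries a projection $p_i$ or $\Pi_i$ in $J$. We have $\norm{ph}\ls1$ and $\norm{\Pi h}\leq K^2$. By Lemma~\ref{lem:apriori}(b), the sum over $j>i$ contributes $O(1)$ to $\norm{JH'\psi}$ if $i\neq2$, and $O(K)$ if $i=2$. Thus $\norm{JH'\psi}\ls K^2$, and the second term is $O(K^3/\kappa)$ by \eqref{mult}.

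\medskip\noindent
\emph{The negligible parts of the first term.}
The external potentials contribute $O(K^2/\kappa)$. So do the operators $h_3,\dots,h_{k+1}$, because they commute with multiplication by $G$ and $\norm{h_i\eta}\ls1$. Next, we claim that
\begin{equation}\label{three}
\norm{w_{ij}^{1/2}NG\eta}^2\ls\frac{K^2}{N\kappa^2}\qquad\text{for }i\leq k+1,\ j>i,\ (i,j)\neq(1,2).
\end{equation}
For $i\geq3$ this follows from \eqref{mult} and $\norm{w_{ij}^{1/2}p_i}\ls N^{-1/2}$. For $i\in\{1,2\}$ we use
\[
|G\eta|\leq\norm{\Phi}_\infty\,|G|\,\eta^*,\qquad\eta^*(z_3,\dots,z_N):=\sup_{x_2}|\tilde\eta| ,
\]
where $\norm{\eta^*}\ls K$ by \eqref{bern}. We first integrate $|NG|^2$ over $z_{3-i}$, which gives $O(\eps^{-1}\kappa^{-2})$ by Lemma~\ref{lem:G}(b). We then integrate $w_{ij}$ over $z_i$, which gives $O(\eps/N)$. This proves \eqref{three}.

There are at most $(k+1)N$ pairs in \eqref{three}, and $\norm{w_{ij}^{1/2}\psi}\ls N^{-1/2}$. By the Cauchy--Schwarz inequality, their total contribution is $O(K^2/\kappa)$.

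\medskip\noindent
\emph{The main part.}
Let $X:=(\nabla_{x_1}-\nabla_{x_2})\eta$. By the product rule and \eqref{G},
\[
(h_1+h_2+w_{12})(G\eta)=(w\Omega-\kappa^2G)\eta-2(\nabla_xG)\cdot X-G(\Delta_{x_1}+\Delta_{x_2})\eta .
\]
All terms are in $L^2$, by \eqref{mult} and because $G\in\mathcal D(\hh)$. We write
\[
(\nabla_xG)\cdot X=-\nabla_{x_2}\cdot(GX)+G\,\nabla_{x_2}\cdot X
\]
and move the first derivative onto $\psi$, using $\norm{\nabla_{x_2}\psi}\ls1$. The functions $X$, $\nabla_{x_2}\cdot X$ and $(\Delta_{x_1}+\Delta_{x_2})\eta$ are band-limited in $x_2$ and have norm $O(K^2)$, since $\norm{\Phi}_{H^2}\ls1$. By \eqref{mult},
\[
\lr{(h_1+h_2+w_{12})\psi,NG\eta}=\lr{\psi,(Nw\Omega-N\kappa^2G)\eta}+O(K^3/\kappa).
\]
By Lemma~\ref{lem:G}(a) and \eqref{mult}, we may replace $N\kappa^2G$ by $U\Omega$ at the cost of $o(1)$.

\medskip\noindent
\emph{Conclusion.}
Since $\kappa=K^4$, we have shown that
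\[
\frac{\dd}{\dd t}\lr{\psi,B\psi}=\ii\lr{\psi,(Nw_{12}-U_{12})\Pi_2p_1\psi_k}+O(K^{-1}).
\]
The projection $\Pi_2$ can be removed, because Lemma~\ref{lem:apriori}(a)--(c) gives
\begin{align*}
\big|\lr{\psi,(Nw_{12}-U_{12})(1-\Pi_2)p_1\psi_k}\big|
&\leq\Big(N\norm{p_1w_{12}\psi}+\norm{p_1U_{12}^{1/2}}\norm{U_{12}^{1/2}\psi}\Big)\norm{(1-\Pi_2)\psi}\\
&\ls\frac{\sqrt{\ln K}}K .
\end{align*}
Integrating in time and using $\norm{B}\ls K^{-3}$ finishes the proof.\qed

\subsection{Proof of Proposition~\ref{prop:soft}}\label{sec:soft}

Let $\zeta$ be $\psi$ or a component of $\nabla_{x_2}\psi$. Then $\zeta$ is symmetric in the particles $1,3,4,\dots,N$, and so
\[
\norm{q_1p_3\cdots p_{k+1}\zeta}^2=\norm{p_3\cdots p_{k+1}\zeta}^2-\norm{p_3\cdots p_{k+2}\zeta}^2 .
\]
The sum over $k$ telescopes. With $d_k:=\norm{q_1\psi_k}^2+\norm{\nabla_{x_2}q_1\psi_k}^2$, we obtain
\begin{equation}\label{tele}
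\sum_{k=1}^Kd_k\leq\norm{\psi}^2+\norm{\nabla_{x_2}\psi}^2\ls1 .
\end{equation}
Note also that $\norm{q_2\psi_k}^2=\norm{q_1\psi_k}^2\leq d_k$.

Let $Z:=U_{12}-b|\Phi(x_1)|^2$. It commutes with $p_3,\dots,p_{k+1}$, and $p_1Zp_1$ is self-adjoint. Therefore
\[
\Im\lr{\psi,Zp_1\psi_k}=\Im\lr{q_1\psi_k,Zp_1\psi_k}.
\]
We decompose $Z=Zq_2+p_2Zp_2+q_2U_{12}p_2$ and estimate the three terms in turn.

\medskip\noindent
\emph{The term $Zq_2$.} By Lemma~\ref{lem:apriori}(c),
\[
|\lr{q_1\psi_k,Zp_1q_2\psi_k}|\leq\Big(\norm{U_{12}^{1/2}q_1\psi_k}\norm{U_{12}^{1/2}p_1}+b\norm{\Phi}_\infty^2\norm{q_1\psi_k}\Big)\norm{q_2\psi_k}\ls\sqrt{\ln K}\,d_k .
\]

\medskip\noindent
\emph{The term $p_2Zp_2$.} We have $p_2Zp_2=(U*|\Phi|^2-b|\Phi|^2)(x_1)\,p_2$ and $|\widehat U(\xi)-b|\leq2b|\xi|^2/\kappa^2$. Since $H^2(\R^2)$ is an algebra,
\[
\norm{p_2Zp_2p_1}\leq\norm{\Phi}_\infty\big\|U*|\Phi|^2-b|\Phi|^2\big\|\ls\kappa^{-2}.
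\]

\medskip\noindent
\emph{The term $q_2U_{12}p_2$.} Let $S_j:=q_jU_{1j}p_j$ and $\zeta:=p_1\psi_k$. The vector $\psi_k$ is symmetric in the $N-k$ particles of $M:=\{2,k+2,\dots,N\}$. Hence
\[
\lr{q_1\psi_k,S_2\zeta}=\Big\langle q_1\psi_k,\frac1{N-k}\sum_{j\in M}S_j\zeta\Big\rangle .
\]
For distinct $j,l\in M$, the operators $S_j^*$ and $S_l$ commute, because both act on particle $1$ by multiplication. It follows that
\[
|\lr{S_j\zeta,S_l\zeta}|=|\langle S_l^*\zeta,S_j^*\zeta\rangle|\leq\norm{p_2U_{12}p_1q_2\psi_k}^2\ls d_k ,
\]
where we used $\norm{p_2U_{12}p_1}\leq\norm{p_2U_{12}^{1/2}}\norm{U_{12}^{1/2}p_1}\ls1$. The diagonal terms satisfy $\norm{S_j\zeta}^2\ls\kappa^2$. Thus
\[
|\lr{q_1\psi_k,S_2\zeta}|\ls\sqrt{d_k}\,\Big(d_k+\frac{\kappa^2}{N-k}\Big)^{1/2}\ls d_k+\frac{\kappa^2}{N-k}.
\]

Summing the three bounds over $k\leq K$ and using \eqref{tele}, we arrive at
\[
\sum_{k=1}^K|\Im\lr{\psi,Zp_1\psi_k}|\ls\sqrt{\ln K}+\frac K{\kappa^2}+\frac{K\kappa^2}{N-K}\ls\sqrt{\ln K}.
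\]
This completes the proof.\qed

\end{document}
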